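\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\def\qedB{{\hfill\enspace\vrule height8pt depth0pt width8pt}}

\newtheorem{claim}{Claim}

\begin{document}

\title{\bf\Large The exact bound in a conjecture of Bondy and Vince}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Settling a conjecture of Bondy and Vince, Gao and Ma showed that if a graph has at most $k$ vertices of degree less than three and no two cycles whose lengths differ by one or two, then its order is less than $5k^2$. They suggested that a linear bound may hold. We prove that the largest possible order is exactly $6k-10$ for every $k\geq 2$, and we determine the extremal graphs. We also find the exact answers for 2-connected graphs and for graphs without four-cycles.
\end{abstract}

Erd\H{o}s and his collaborators asked whether minimum degree three forces two cycles whose lengths differ by one or two (see \cite{BV}). Bondy and Vince \cite{BV} showed that it does, and that in a graph on at least three vertices one may even allow two vertices of smaller degree. They conjectured that any fixed number of such vertices may be allowed, provided that the graph is large enough. (Graphs in this paper are finite and simple unless stated otherwise.) Gao and Ma proved this conjecture with a quadratic bound.

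\medskip

{\bf \noindent Theorem.} (Gao and Ma \cite{GM})
Let $k\geq 1$. If $G$ has at most $k$ vertices of degree less than three and no two cycles whose lengths differ by one or two, then $|V(G)|<5k^2$.

\medskip

They expected that this could be lowered, possibly to $O(k)$, and we know of no improvement since. The theorem of Bondy and Vince has been extended to longer progressions of cycle lengths by Fan \cite{Fan}, by Gao, Huo, Liu and Ma \cite{GHLM}, and by Chiba, Ota and Yamashita \cite{COY}, who allow two vertices of small degree. For conditions on the number of edges, see \cite{GLMX,Lin}.

Here we determine the best possible bound for every $k\geq 2$. For $k\geq 3$, take a tree with $k$ leaves and $k-2$ other vertices, all of degree three. Replace each vertex of degree three by a copy of $K_{2,3}$, attaching its three edges to the three vertices of degree two in that copy, one to each. Let $\mathcal T_k$ be the family of graphs obtained in this way. Each member has $6k-10$ vertices, exactly $k$ of which have degree less than three, and all its cycles have length four.

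\medskip

{\bf \noindent Theorem 1.}
Let $k\geq 2$. If $G$ has at most $k$ vertices of degree less than three and no two cycles whose lengths differ by one or two, then
$$|V(G)|\leq 6k-10.$$
For $k\geq 3$, equality holds if and only if $G\in \mathcal T_k$.

\medskip

For $k=2$ the bound is attained by both graphs on two vertices. The members of $\mathcal T_k$ have many cut-vertices and many four-cycles, and the proof also gives the exact answer when either feature is excluded.

\medskip

{\bf \noindent Theorem 2.}
Let $k\geq 3$ and let $G$ be as in Theorem 1.
\begin{itemize}
\item[(i)] If $G$ is 2-connected, then $|V(G)|\leq \max\{k+2,\,5k-16\}$.
\item[(ii)] If $G$ has no four-cycle, then $|V(G)|\leq 4k-6$.
\end{itemize}
Both bounds are attained for every $k\geq 3$.

\medskip

Gao and Ma \cite{GM} deduced from their theorem that in an $n$-vertex graph of minimum degree at least three, two cycles whose lengths differ by one or two survive the deletion of any $\sqrt n/5$ edges. Theorem 1 gives the optimal form of this statement.

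\medskip

{\bf \noindent Corollary.}
If fewer than $n/10+1$ edges are deleted from an $n$-vertex graph of minimum degree at least three, then what remains has two cycles whose lengths differ by one or two. This is best possible whenever $10$ divides $n$.

\medskip

The only substantial result we use is the following theorem of Tutte. A cycle $C$ in a graph $T$ is {\it non-separating} if $T-V(C)$ is connected.

\medskip

{\bf \noindent Lemma.} (Tutte \cite{Tutte})
Every edge $e$ of a 3-connected graph lies in two induced non-separating cycles which have only $e$ and its ends in common.

\medskip

The idea of joining two nearly opposite vertices of an induced non-separating cycle is due to Bondy and Vince \cite{BV}, who built on Thomassen and Toft \cite{TT}. The observation that two consecutive vertices with neighbours off the cycle rule out such neighbours for a run of opposite vertices appears in \cite[Claim 3]{GM}. Reductions that delete vertices of degree two are also used in \cite{GM} and, for cycles of length divisible by three or four, in \cite{CCKP}. The new point is to bound the dimension of the cycle space rather than the order. We first treat graphs without four-cycles, which can be taken apart so that each unit of dimension is paid for by a vertex of small degree. We then reduce the general case to graphs of girth at least seven.

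\medskip

{\noindent \bf Proof of Theorems 1 and 2.}
As in \cite{GM}, two cycles form a {\it good pair} if their lengths differ by one or two. Let $b(G)$ be the number of vertices of degree at most two in $G$. For a connected graph $G$, put
$$\mu(G)=|E(G)|-|V(G)|+1 \qquad\mbox{and}\qquad \phi(G)=b(G)-\mu(G)-2.$$
Thus $\phi(K_2)=0$, and a cycle of length $r$ has $\phi=r-3$. Our main aim is to show that $\mu(G)\leq 2b(G)-4$ whenever $G\neq K_1$ is connected and has no good pair. Cut-edges are counted as blocks.

\begin{claim}\label{c:blocks}
Let $G\neq K_1$ be a connected graph with blocks $B_1,\dots,B_t$. Then $\mu(G)=\sum_i\mu(B_i)$ and $b(G)-2\geq \sum_i (b(B_i)-2)$. In particular, $\phi(G)\geq\sum_i\phi(B_i)$.
\end{claim}

\begin{proof}
If $G$ is the union of connected graphs $G_1,G_2$ with exactly one common vertex, then $\mu(G)=\mu(G_1)+\mu(G_2)$ and $b(G)\geq b(G_1)+b(G_2)-2$. Now use induction on $t$.
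\end{proof}

Let $H$ be a 2-connected graph which is not a cycle. A {\it thread} of $H$ is a path of positive length whose ends have degree at least three and whose internal vertices have degree two. The threads partition $E(H)$. A thread is {\it long} if it has at least three internal vertices. For a long thread $P$, let $H_P$ be obtained from $H$ by deleting the internal vertices of $P$. Then $H_P$ is connected and has minimum degree at least two. Moreover $\mu(H_P)=\mu(H)-1$ and $b(H_P)\leq b(H)-3+2$, so
\begin{equation}\label{e:long}
\phi(H)\geq \phi(H_P).
\end{equation}
The next claim supplies a reduction when there is at most one long thread.

\begin{claim}\label{c:reduce}
Let $H$ be a 2-connected graph, not a cycle, with no four-cycle and no good pair. Let $R$ be a thread of $H$ such that no other thread is long. Then $H$ has a connected proper subgraph $H'\supseteq R$ with $\phi(H)\geq\phi(H')$. If $H$ has girth at least seven, then $H'$ can be chosen with $\phi(H)\geq \phi(H')+2$.
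\end{claim}

\begin{proof}
Suppose first that two threads other than $R$ have the same ends $x,y$. As $d_H(x)\geq 3$ and $H-x$ is connected, there is a third path from $x$ to $y$, internally disjoint from both. The two threads have length at most three and there is no good pair, so their lengths are equal. Since $H$ is simple and has no four-cycle, both have length three. In particular, $H$ has girth at most six. Deleting their four internal vertices leaves a connected graph $H'\supseteq R$ with $\mu(H')=\mu(H)-2$ and $b(H')\leq b(H)-2$, as required.

From now on assume that there are no two such threads. Let $M$ be the multigraph whose vertices are the vertices of degree at least three in $H$ and whose edges are the threads of $H$. It has minimum degree at least three and becomes simple when the edge $R$ is deleted. So $M$ has at least three vertices, and it is 2-connected because $H$ is.

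Call a nonempty set $D\subseteq V(M)$ a {\it side} if $M[D]$ is connected, $D$ contains no end of $R$, and $D$ has at most two neighbours in $V(M)\setminus D$. By 2-connectivity, a side has exactly two such neighbours. Sides exist, since we may take any component left after deleting the ends of $R$ from $M$. Choose a minimal side $D$, with neighbours $x,y$. Let $J$ be the graph formed by the edges of $M$ with at least one end in $D$, and let $T$ be obtained from $J$ by adding a new edge $xy$. Then $T$ is simple. It has at least four vertices, as the vertices of $D$ have degree at least three.

We assert that $T$ is 3-connected. Suppose that $T-S$ is disconnected, where $|S|\leq 2$. Since $xy\in E(T)$, some component of $T-S$ has its vertex set $D'$ inside $D$. All neighbours of $D'$ in $V(M)\setminus D'$ lie in $S$, so $D'$ is a side. By minimality $D'=D$, and hence $S=\{x,y\}$. But then $T-S=M[D]$ is connected, a contradiction.

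Let $H'$ be obtained from $H$ by deleting $D$ and the internal vertices of all threads in $E(J)$. It contains $R$ and is a subdivision of $M-D$. Every component of $M-(D\cup\{x,y\})$ is adjacent to both $x$ and $y$, and if there is no such component then $R$ joins $x$ and $y$. So $H'$ is connected. A path from $x$ to $y$ in $H'$, together with the threads in $E(J)$, forms a subdivision of $T$ in $H$.

Next we show that every thread in $E(J)$ has length two or three. None is long, so suppose that $e\in E(J)$ has length one. By the Lemma, $T$ has an induced non-separating cycle $C$ which contains $e$ but not the edge $xy$. Let $C^*=v_0v_1\dots v_{r-1}v_0$ be the corresponding cycle of $H$, where $e=v_0v_1$ and subscripts are taken modulo $r$. Every vertex of $C$ has a neighbour in the connected graph $T-V(C)$. Hence any two vertices of $C$ are joined in $H$ by a path of length at least two which meets $C^*$ only in its ends. Put $h=\lfloor (r-1)/2\rfloor$. Two vertices at distance $h$ along $C^*$ divide it into paths whose lengths differ by $r-2h\in\{1,2\}$. As $H$ has no good pair, they cannot both belong to $V(C)$. Each of $v_h,v_{h+1},v_{h+2}$ is at distance $h$ along $C^*$ from $v_0$ or from $v_1$, so none of them belongs to $V(C)$. They are therefore internal vertices of a single thread in $E(J)$. This thread is long, a contradiction.

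Let $t=|V(T)|$ and $m=|E(J)|$, and let $q$ be the number of threads of length three in $E(J)$. In passing from $H$ to $H'$ we delete $m+q$ vertices of degree two, and among the remaining vertices only $x$ and $y$ change degree. Thus $b(H)-b(H')\geq m+q-2$. Also $\mu(H)-\mu(H')=m-(t-2)$. It follows that
$$\phi(H)-\phi(H')\geq t+q-4\geq 0.$$

Finally, let $H$ have girth at least seven. We need $t+q\geq 6$, so we may assume that $t\leq 5$. Every triangle of $J$ uses a thread of length three. If $t=5$, then $J$ has at least seven edges and so contains a triangle, which gives $q\geq 1$. If $t=4$, then $J$ consists of two triangles with a common edge. If moreover $q\leq 1$, then the common edge has length three and the other four have length two, so $H$ has cycles of lengths $7$ and $8$. Hence $q\geq 2$ in this case.
\end{proof}

\begin{claim}\label{c:free}
Let $H\neq K_1$ be a connected graph with no four-cycle and no good pair. Then $\phi(H)\geq 0$, that is, $\mu(H)\leq b(H)-2$.
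\end{claim}

\begin{proof}
We use induction on $|E(H)|$. The statement holds for $K_2$ and for cycles, so by Claim \ref{c:blocks} we may assume that $H$ is 2-connected and not a cycle. If $H$ has a long thread, apply \eqref{e:long}. Otherwise apply Claim \ref{c:reduce} with any thread $R$.
\end{proof}

A graph with a four-cycle and no good pair has no cycle of length three, five or six. For this reason we need sharper estimates when the girth is at least seven.

\begin{claim}\label{c:girth}
Let $H$ be a connected graph which contains a cycle, has girth at least seven and has no good pair. Then $\phi(H)\geq 3$. If in addition $H$ is 2-connected, is not a cycle and has a long thread, then $\phi(H)\geq 5$.
\end{claim}

\begin{proof}
We prove both statements by induction on $|E(H)|$. By Claims \ref{c:blocks} and \ref{c:free}, we may assume that $H$ is 2-connected. If $H$ is a cycle then $\phi(H)\geq 4$, so assume that it is not. Let $R$ be a longest thread and let $\ell$ be its length. Claim \ref{c:free} gives $b(H)>0$, so $\ell\geq 2$.

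Suppose that no thread other than $R$ is long, and take $H'$ from the second part of Claim \ref{c:reduce}. If $H'$ contains a cycle, then $\phi(H')\geq 3$ by induction. Otherwise $H'$ is a tree with at least two leaves and at least $\ell-1$ vertices of degree two, so $\phi(H')\geq \ell-1$. Hence $\phi(H)\geq 2+\min\{3,\ell-1\}$. This is at least $3$, and it equals $5$ if $R$ is long.

Now suppose that there is a long thread $P\neq R$. Then $R$ is long too, and we must show that $\phi(H)\geq 5$. If $H_P$ has a cut-vertex, then it has two end-blocks, each of which contains a cycle because $\delta(H_P)\geq 2$. So $\phi(H_P)\geq 6$ by induction and Claims \ref{c:blocks} and \ref{c:free}. If $H_P$ is 2-connected and not a cycle, then $R$ lies in a long thread of $H_P$, so $\phi(H_P)\geq 5$ by induction. In both cases \eqref{e:long} gives the result.

If $H_P$ is a cycle, then $H$ consists of three threads with the same ends, say of lengths $\ell_1\leq\ell_2\leq\ell_3$. We have $\ell_1+\ell_2\geq 7$ and $\ell_2-\ell_1\notin\{1,2\}$. So either $\ell_2\geq 5$ or $\ell_1=\ell_2=4$. In both cases $\ell_1+\ell_2+\ell_3\geq 12$, and $\phi(H)=\ell_1+\ell_2+\ell_3-7\geq 5$.
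\end{proof}

\begin{claim}\label{c:four}
Let $G$ be a 2-connected graph with a four-cycle and no good pair. If $G$ is not $K_{2,t}$ for any $t\geq 2$, then $2b(G)-\mu(G)\geq 7$.
\end{claim}

\begin{proof}
We use induction on $|V(G)|$. Let $C=uxvyu$ be any four-cycle in $G$. It is induced, since $G$ has no triangle. Each component of $G-V(C)$ has at least two neighbours on $C$, and two adjacent ones would give a good pair. So its set of neighbours is exactly $\{u,v\}$ or exactly $\{x,y\}$. Call $C$ {\it crossed} if both possibilities occur.

Suppose that some such $C$ is crossed. Let $G_1$ be the subgraph induced by $C$ and the components attached to $\{u,v\}$, and define $G_2$ likewise with $\{x,y\}$. Both are 2-connected: each vertex outside $C$ has two paths to $C$ in $G$ which share only that vertex, and these stay in its component until they reach $C$. If $G_1$ were some $K_{2,t}$, then $u,v$ would have a common neighbour $z\in V(G_1)\setminus V(C)$. A path from $x$ to $y$ through a component of $G_2-V(C)$ would then form a good pair with the paths $xuy$ and $xuzvy$. So the induction hypothesis applies to $G_1$, and by symmetry to $G_2$.

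Each vertex of $C$ has degree at least three in $G$ and degree two in exactly one of $G_1,G_2$. Hence $b(G_1)+b(G_2)=b(G)+4$. Also $\mu(G_1)+\mu(G_2)=\mu(G)+1$. Therefore
$$2b(G)-\mu(G)=\sum_{i=1}^2\big(2b(G_i)-\mu(G_i)\big)-7\geq 7.$$

We may now assume that no four-cycle is crossed. A {\it twin class} is a maximal set of at least two vertices of degree two with the same neighbourhood. Every four-cycle has two opposite vertices of degree two, and these lie in one twin class. Let $Z$ be a twin class with neighbours $u,v$. As $G$ is triangle-free and is not $K_{2,t}$, the graph $G-(Z\cup\{u,v\})$ is nonempty. Each of its components is adjacent to both $u$ and $v$. So $G-Z$ is connected, and $u,v$ have degree at least three. In particular, $u$ and $v$ lie in no twin class.

Choose a representative in each twin class and delete the other members of the class. Call the resulting graph $H$. Sending each deleted vertex to its representative, and fixing all other vertices, defines a homomorphism $\pi$ from $G$ onto $H$. For every $w\in V(H)$, the set $\pi^{-1}(w)$ is a single vertex or a twin class. So $G-\pi^{-1}(w)$ is connected, and hence so is $H-w$. Thus $H$ is 2-connected. It has no four-cycle, so its girth is at least seven.

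Suppose that there are $p$ twin classes, containing $s\geq 2p$ vertices in total, and that $G$ has $a$ further vertices of degree two. Then $b(G)=a+s$ and $\mu(G)=\mu(H)+s-p$, so
\begin{equation}\label{e:twins}
2b(G)-\mu(G)\geq 2a+3p-\mu(H).
\end{equation}
A vertex of degree two in $H$ is one of these $a$ vertices, a representative, or a neighbour of a representative. Hence $b(H)\leq a+3p$. There are three cases.
\begin{itemize}
\item $H$ is a cycle. Then $a+3p\geq 7$. This forces $2a+3p\geq 8$, because $a\geq 1$ or $p\geq 3$. As $\mu(H)=1$, the right side of \eqref{e:twins} is at least $7$.
\item $H$ is not a cycle and has a long thread. By Claim \ref{c:girth}, the right side of \eqref{e:twins} is at least $b(H)-\mu(H)=\phi(H)+2\geq 7$.
\item $H$ is not a cycle and has no long thread. Then each representative has at most one neighbour of degree two in $H$, so $b(H)\leq a+2p$. Claim \ref{c:girth} gives $b(H)-\mu(H)\geq 5$. So the right side of \eqref{e:twins} is at least $\frac32 b(H)-\mu(H)\geq \frac12 b(H)+5>7$.
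\end{itemize}
This proves the claim.
\end{proof}

\begin{claim}\label{c:main}
Let $G\neq K_1$ be a connected graph with no good pair. Then $\mu(G)\leq 2b(G)-4$. If equality holds, then every block of $G$ is $K_2$ or $K_{2,3}$.
\end{claim}

\begin{proof}
By Claim \ref{c:blocks}, it suffices to show that each block $B$ satisfies $\mu(B)\leq 2(b(B)-2)$, with equality only for $K_2$ and $K_{2,3}$. This is clear for $K_2$ and $K_{2,2}$. For $B=K_{2,t}$ with $t\geq 3$ the inequality reads $t-1\leq 2t-4$, with equality only when $t=3$. For any other block with a four-cycle, Claim \ref{c:four} gives strict inequality. If $B$ is 2-connected and has no four-cycle, then $1\leq \mu(B)\leq b(B)-2$ by Claim \ref{c:free}, and again the inequality is strict.
\end{proof}

It remains to pass from $\mu$ to the order. Let $G\neq K_1$ be connected, with $\lambda(G)$ vertices of degree one. Since $\sum_v (d_G(v)-2)=2\mu(G)-2$, we have
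\begin{equation}\label{e:order}
|V(G)|\leq b(G)+\lambda(G)+2\mu(G)-2,
\end{equation}
with equality if and only if $G$ has maximum degree at most three. If $G$ has no good pair, then Claim \ref{c:main} and $\lambda(G)\leq b(G)$ give $|V(G)|\leq 6b(G)-10$.

Now let $G$ be as in Theorem 1. The bound is trivial for $K_1$, and we have just proved it for all other connected graphs. In general, each component $F$ satisfies $|V(F)|\leq 6b(F)-5$, with equality only for $F=K_1$. So if $G$ is disconnected, then again $|V(G)|\leq 6k-10$, and equality requires $G$ to consist of two isolated vertices.

Suppose that $k\geq 3$ and $|V(G)|=6k-10$. Then $G$ is connected, $\lambda(G)=b(G)=k$, $\mu(G)=2k-4$, and every vertex has degree one or three. By Claim \ref{c:main}, the blocks of $G$ are cut-edges and exactly $k-2$ copies of $K_{2,3}$. By the degree condition these copies are disjoint, and the edges leaving a copy are one cut-edge at each of its three vertices of degree two. Contracting the copies gives a tree with $k$ leaves whose other vertices have degree three. Such a tree has exactly $k-2$ vertices of degree three, so all of them come from the copies. Hence $G\in\mathcal T_k$, and Theorem 1 is proved.

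For Theorem 2(i) we have $\lambda(G)=0$. If $G=K_{2,t}$, then $|V(G)|\leq k+2$. For any other $G$ with a four-cycle, \eqref{e:order} and Claim \ref{c:four} give $|V(G)|\leq 5k-16$. If $G$ has no four-cycle, then \eqref{e:order} and Claim \ref{c:free} give $|V(G)|\leq 3k-6$. This is at most $k+2$ for $k\leq 4$ and at most $5k-16$ for $k\geq 5$.

The graph $K_{2,k}$ attains the bound for $k\in\{3,4\}$. For $k\geq 5$, take disjoint four-cycles $C_i=u_ix_iv_iy_iu_i$ for $0\leq i\leq k-4$. For $1\leq i\leq k-4$, add a {\it link} consisting of the edge $x_{i-1}u_i$ and a path $y_{i-1}w_iv_i$, where $w_i$ is a new vertex. The resulting graph is 2-connected and has $5k-16$ vertices, exactly $k$ of which have degree two. A cycle other than the $C_i$ uses both paths of $j\geq 1$ consecutive links and no edge of any other link. It also uses exactly two edges of each of the $j+1$ four-cycles that these links meet, so its length is $5j+2$. All cycle lengths therefore lie in $\{4,7,12,17,\dots\}$, and there is no good pair.

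For Theorem 2(ii), \eqref{e:order} and Claim \ref{c:free} give $|V(F)|\leq 4b(F)-6$ for each component $F\neq K_1$, while $|V(K_1)|=4b(K_1)-3$. The bound follows as before. It is attained by using triangles in place of the copies of $K_{2,3}$ in the definition of $\mathcal T_k$. \qedB

\medskip

{\noindent \bf Proof of the Corollary.}
Suppose that deleting $m$ edges leaves no good pair. Theorem 1 with $k=2$ shows that $m\geq 1$. For each deleted edge, attach a new leaf to each of its two ends. The resulting graph has no good pair and has $n+2m$ vertices, exactly $2m$ of which have degree less than three. By Theorem 1 we get $n+2m\leq 12m-10$, that is, $m\geq n/10+1$.

Conversely, let $n=10(m-1)$ with $m\geq 2$. Delete the leaves of a member of $\mathcal T_{2m}$. What remains has $n$ vertices and no good pair, and its $2m$ vertices of degree two are pairwise non-adjacent. Adding a perfect matching on these vertices, which has $m=n/10+1$ edges, gives a cubic graph. \qedB

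\medskip

We end with a question about longer progressions. Chiba, Ota and Yamashita \cite{COY} proved that for $r\geq 2$, a graph of order at least three with at most two vertices of degree at most $r$ has $r$ cycles whose lengths form an arithmetic progression with difference one or two. Is there a constant $c_r$ such that, for every $k\geq 1$, the same conclusion holds for graphs of order at least $c_rk$ with at most $k$ vertices of degree at most $r$? Theorem 1 shows that the best constant for $r=2$ is $6$.

\end{document}
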